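\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the Bialy--Mironov theorem]
{A short proof of the Bialy--Mironov theorem for billiards on Sphere
and Hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bialy and Mironov proved that the dual curve of a polynomially
integrable billiard on the Sphere or Hyperbolic plane is a conic or is
singular, and that its singular and inflection points lie on the
absolute. We give a short proof, the same for both geometries, which
uses Taylor's formula in one variable and Bezout's theorem. In a
supplement we show that the same expansion also leads quickly to
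Glutsyuk's theorem that the dual curve is always a conic.
\end{abstract}

\maketitle

\section{Motivation and the results}

Which billiard tables admit a first integral that is polynomial in the
velocity? This algebraic form of Birkhoff's problem was studied by
Bolotin in the plane \cite{B1} and on surfaces of constant curvature
\cite{B2}, and by Tabachnikov for Outer billiards \cite{T}. Bialy and
Mironov \cite{BM1,BM2} carried Tabachnikov's method over to Birkhoff
billiards and found strong restrictions on the curve dual to the
boundary. Starting from these restrictions, Glutsyuk \cite{G1} solved
the problem completely. The purpose of this note is to simplify the
proof of the main theorem of \cite{BM2}.

For $K=\pm1$ put
$$
q=x_1^2+x_2^2+Kx_3^2 .
$$
The surface $\Sigma$ of curvature $K$ is $\{q=K\}\subset\mathbb R^3$
(the upper sheet if $K=-1$), with the metric induced by $q$. The conic
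$\Lambda=\{q=0\}\subset\mathbb CP^2$ is the \emph{absolute}. The
momentum of $v\in T_r\Sigma$ is the usual vector product $r\wedge v$,
and Lagrange's identity gives
\begin{equation}\label{norm}
q(r\wedge v)=Kq(r)q(v)=|v|^2 .
\end{equation}
Let $\Omega\subset\Sigma$ be a billiard table, and let $\gamma$ be a
smooth non-geodesic arc of its boundary. The billiard is called
\emph{polynomially integrable} if it has a first integral which is
polynomial in $v$ and is not constant on $\{|v|=1\}$.

\begin{example}
A table cut out of $\Sigma$ by a quadratic cone is polynomially
integrable, with an integral of degree two \cite{B2}.
\end{example}

As in \cite{BM2}, the starting point is the following result. It is
the only fact about billiards that we quote.

\begin{theorem}[Bolotin \cite{B2}; see also {\cite[Section 1.2]{G1}}]
\label{bolotin}
A polynomially integrable billiard has an integral $\Psi(r\wedge v)$,
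not constant on $\{|v|=1\}$, where $\Psi$ is a homogeneous polynomial
of even degree $2m$. The projection of $\gamma$ to $\mathbb RP^2$ lies
on an algebraic curve.
\end{theorem}

Let $\tilde\gamma\subset\mathbb CP^2$ be an irreducible component,
other than a line, of the Zariski closure of this projection. Let
$\tilde\Gamma=\{F=0\}$ be its dual curve, with $F$ irreducible of
degree $d\ge2$. We shall prove:

\begin{theorem}[Bialy--Mironov \cite{BM2}]\label{main}
If the billiard is polynomially integrable, then every singular point
and every inflection point of $\tilde\Gamma$ lies on $\Lambda$. If, in
addition, $\tilde\Gamma$ has no singular points, then $d=2$.
\end{theorem}

The proof in \cite{BM2} rests on the identity (\ref{Hess}) below, and
most of that paper is spent on deriving it. There one takes a
fractional power of the integral, writes the reflection in coordinates
for each geometry, and extracts the cubic term of an expansion in two
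variables. Tabachnikov's differential identities show that the result
is a total derivative, and its primitive is then homogenized and
converted into the Hessian determinant. The later accounts known to us
\cite{BM3,G1,G2} also work with the Hessian of a fractional power.

We need none of these steps. We write the integral in terms of the
invariants of the reflection, and factor out the equation $y-f(x)$ of
the dual curve. The vanishing of one Taylor coefficient then says
directly that a logarithmic derivative is zero. The identity itself is
due to Bialy and Mironov. The idea of using the first odd Taylor
coefficient and the final estimate of inflection points go back to
\cite{T}, where the estimate is credited to Kharlamov.

Replace $\gamma$ by an analytic subarc of non-zero curvature which
projects into $\tilde\gamma$. Then $\gamma\wedge\dot\gamma$ projects to
a regular analytic arc $\Gamma\subset\tilde\Gamma$, which we shrink
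whenever convenient. By (\ref{norm}), $\Gamma$ does not meet $\Lambda$;
in particular $\tilde\Gamma\ne\Lambda$. Take \emph{any} real linear
coordinates $(x,y,z)$ in $\mathbb R^3$, and restrict all polynomials to
the chart $z=1$ without changing their names. As $\tilde\Gamma$ is not
a line, we may assume that $\Gamma$ is a graph $y=f(x)$ with
$f''\neq0$. Its tangent lines are
$$
T_x(s)=\bigl(x+s,\ f(x)+sf'(x)\bigr).
$$
The geometric step is the following.

\begin{theorem}\label{geometry}
There are functions $A_j(x)$ such that at the point $T_x(s)$
\begin{equation}\label{expansion}
\Psi=\sum_{j=0}^m A_j(x)\,s^{2j}q^{m-j}.
\end{equation}
After subtracting a constant multiple of $q^m$ from $\Psi$, one has
$\Psi=F^kQ$, where $1\le k\le m$ and the homogeneous polynomial $Q$ is
not divisible by $F$.
\end{theorem}

For the algebraic step, recall the formula for the second derivative of
an implicit function. On any graph $y=f(x)$ contained in $\{F=0\}$,
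real or complex,
\begin{equation}\label{implicit}
-F_y^3f''=H,\qquad\text{where}\quad
H:=F_{xx}F_y^2-2F_{xy}F_xF_y+F_{yy}F_x^2 .
\end{equation}

\begin{theorem}\label{algebra}
There is a constant $c\neq0$ such that
\begin{equation}\label{Hess}
Q^3H^k=c\,q^{3(m-k)}\qquad\text{on }\ \tilde\Gamma\cap\mathbb C^2 .
\end{equation}
\end{theorem}

We first deduce the main theorem from these two statements.

\begin{proof}[Proof of Theorem \ref{main}]
The curve $\tilde\Gamma$ has finitely many singular points, inflection
points and zeros of $qQ$. Choose the real line $z=0$ so that it misses
all of them.

At a singular point $F_x=F_y=0$, so $H=0$. At a smooth point let
$e\le d$ be the intersection multiplicity of $\tilde\Gamma$ with its
tangent line. By (\ref{implicit}), with $x$ and $y$ exchanged if
$F_y=0$, the restriction of $H$ to $\tilde\Gamma$ has order $e-2$ at
this point. Thus $H$ vanishes at all singular and inflection points,
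and (\ref{Hess}) shows that they lie on $\Lambda$.

Suppose that $\tilde\Gamma$ is smooth, and count zeros on
$\tilde\Gamma\cap\mathbb C^2$ with multiplicities. By Bezout's theorem
$q$ has $2d$ zeros and $Q$ has $d(2m-kd)$. If $H$ has $N$ zeros, then
(\ref{Hess}) gives
$$
3d(2m-kd)+kN=6d(m-k),\qquad\text{that is,}\qquad N=3d(d-2).
$$
These zeros lie at no more than $2d$ points, and each has order at most
$d-2$. Hence $3d(d-2)\le 2d(d-2)$, and $d=2$.
\end{proof}

Theorem \ref{geometry} is proved in Section \ref{secgeometry} and
Theorem \ref{algebra} in Section \ref{secalgebra}, which completes the
proof of Theorem \ref{main}. Section \ref{secconic} is a supplement, in
which the expansion (\ref{expansion}) is used to prove Glutsyuk's
stronger theorem.

\section{Proof of Theorem \ref{geometry}}\label{secgeometry}

Fix $r\in\gamma$. The map $v\mapsto r\wedge v$ identifies $T_r\Sigma$
with the plane in $\mathbb R^3$ which is Euclidean-orthogonal to $r$.
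This plane contains $\gamma\wedge\dot\gamma$ and its derivative
$\gamma\wedge\ddot\gamma$, so it meets the chart $z=1$ in the
corresponding tangent line $T_x$ of $\Gamma$.

Use the tangential and normal components $v_1,v_2$ of $v$ as
coordinates in this plane. Then $q=v_1^2+v_2^2$ by (\ref{norm}), and
$\Psi$ is a form of degree $2m$ in $v_1,v_2$. By the reflection law it
is even in $v_2$, hence also in $v_1$. Substituting $v_1^2=q-v_2^2$, we
write $\Psi$ as a linear combination of the forms $v_2^{2j}q^{m-j}$.
Along $T_x$ the coordinate $v_2$ is an affine function of $s$ which
vanishes at $s=0$, so it is proportional to $s$. This proves
(\ref{expansion}).

A function $U$ has the same first derivative along a curve and along
its tangent line:
\begin{equation}\label{tangent}
U(T_x(s))=u(x)+u'(x)s+O(s^2),\qquad\text{where}\quad u(x)=U(x,f(x)).
\end{equation}
For $U=\Psi/q^m$ the linear term is absent by (\ref{expansion}), so $U$
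equals a constant $\lambda$ on $\Gamma$. The polynomial
$\Psi-\lambda q^m$ vanishes on $\Gamma$ and is therefore divisible by
$F$. It is not zero, since the integral is not constant on $\{|v|=1\}$.
Replacing $\Psi$ by it changes only $A_0$ and gives $\Psi=F^kQ$.
Finally, $2k\le kd\le 2m$. \qed

\section{Proof of Theorem \ref{algebra}}\label{secalgebra}

Near $\Gamma$ the quotient $F/(y-f(x))$ is analytic, and on $\Gamma$ it
equals $F_y$. Hence
$$
\Psi q^{k-m}=(y-f(x))^k\,U,
$$
where $U$ is analytic and its restriction to $\Gamma$ is
$u=F_y^kQq^{k-m}$. Shrinking $\Gamma$, we may assume that $u\neq0$.
Evaluate this equality at $T_x(s)$, using (\ref{expansion}) on the left
and (\ref{tangent}) on the right:
$$
\sum_{j=0}^m A_js^{2j}q^{k-j}
=s^{2k}\Bigl(-\frac{f''}{2}-\frac{f'''}{6}\,s+O(s^2)\Bigr)^{k}
\bigl(u+u's+O(s^2)\bigr).
$$
Since $q\ne0$ at $s=0$, we get $A_j=0$ for $j<k$. The left side is then
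$A_ks^{2k}+O(s^{2k+2})$, with no term $s^{2k+1}$. Therefore
$$
\frac k3\,\frac{f'''}{f''}+\frac{u'}{u}=0 ,
$$
that is, $u^3(f'')^k$ is a non-zero constant. By (\ref{implicit}),
$$
u^3(f'')^k=(-1)^kQ^3H^kq^{3(k-m)} .
$$
So the polynomial identity (\ref{Hess}) holds on $\Gamma$, and hence on
the irreducible curve $\tilde\Gamma\cap\mathbb C^2$. \qed

\begin{remark}
The metric entered only through the equality $q(r\wedge v)=|v|^2$. With
$\Sigma=\{x_3=1\}$ and $q=x_1^2+x_2^2$, the same proof gives the planar
theorem of \cite{BM1}.
\end{remark}

\begin{remark}
The terms $s^{2k}$ give $A_k=(-f''/2)^ku$. Thus we have also shown that
\begin{equation}\label{leading}
A_0=\dots=A_{k-1}=0,\qquad A_k^3=C\,(f'')^{2k}
\end{equation}
with a constant $C\ne0$.
\end{remark}

\section{Supplement: the dual curve is a conic}\label{secconic}

\begin{theorem}[Glutsyuk \cite{G1}]\label{conic}
For a polynomially integrable billiard on the Sphere or Hyperbolic
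plane, $d=2$.
\end{theorem}

The plan is Glutsyuk's: restrict the local branches of $\tilde\Gamma$
and then apply a Pl\"ucker formula, as in \cite{GS,G1}. The statement
of the next lemma is from \cite{G1}, and lowest weight parts are used
for a similar purpose in \cite{G2}. What shortens the proof is the use
of (\ref{expansion}) and (\ref{leading}).

\subsection{Local branches}
In suitable complex affine coordinates a local branch of $\tilde\Gamma$
has an injective parametrization $x=t^a$, $y=t^b+\cdots$, where
$1\le a<b$.

\begin{lemma}\label{branches}
Every branch has $b=2a$. Moreover, $a=1$ unless the branch is tangent
to $\Lambda$.
\end{lemma}

\begin{proof}
Formula (\ref{expansion}) says that, on the plane over the tangent line
at $M$, the form $\Psi$ is a combination of the forms
$\ell^{2j}q^{m-j}$, where $\ell\neq0$ is linear and $\ell(M)=0$. At
smooth points $M\in\tilde\Gamma\setminus\Lambda$ these forms are
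independent, so this is a rank condition, algebraic in $M$. It holds on
$\Gamma$, hence at all such points. Thus (\ref{expansion}) and the
computation of Section \ref{secalgebra} apply on our branch for small
$t\ne0$.

Give $x$ weight $1$ and $y$ weight $\rho=b/a$. Let $\Psi_0,q_0$ be the
lowest weight parts of $\Psi,q$, let $\nu,\mu$ be their weights, and
put $w=\nu-m\mu$. If the branch is tangent to $\Lambda$ and $\rho=2$,
there is nothing to prove. Otherwise, since $\Lambda$ is a smooth
conic, we can rescale $q$ so that $q_0$ is one of the monomials
$1,x,y,x^2$; the four cases are listed below. Write
$$
\Psi_0/q_0^m=\sum_{i=\alpha}^{\beta}c_i\,x^{w-\rho i}y^i,
\qquad c_\alpha c_\beta\ne0 .
$$
Here $\alpha\ge0$ unless $q_0=y$. Also $\beta-\alpha\ge ka$. Indeed,
$\Psi$ is locally divisible by the $k$-th power of the equation
$\prod_{\epsilon^a=1}(y-y(\epsilon t))$ of the branch, whose lowest
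weight part contains both $y^a$ and $x^b$.

Put $s=x(\xi-1)$ and $\eta=\rho\xi-(\rho-1)$. Then
$T_x(s)=(x\xi,\,x^\rho(\eta+o(1)))$ as $t\to0$, and (\ref{expansion})
reads
$$
x^{-\nu}\Psi=\sum_{j=k}^m\bigl(A_jx^{(2-\mu)j-w}\bigr)\,
(\xi-1)^{2j}(x^{-\mu}q)^{m-j}.
$$
As polynomials in $\xi$, the left side tends to $\Psi_0(\xi,\eta)$ and
$x^{-\mu}q$ tends to $q_0(\xi,\eta)$. The polynomials
$(\xi-1)^{2j}q_0(\xi,\eta)^{m-j}$ are independent, because
$q_0(1,1)\neq0$. So the coefficients $A_jx^{(2-\mu)j-w}$ have finite
limits $B_j$. By (\ref{leading}), $A_k$ has order $2k(\rho-2)/3$ in
$x$. Hence
\begin{equation}\label{bound}
3w\le k(2\rho+2-3\mu).
\end{equation}
In the limit we obtain
$$
h(\xi):=\sum_{i=\alpha}^{\beta}c_i\,\xi^{w-\rho i}\eta^i
=\sum_{j=k}^{m}B_j\left(\frac{(\xi-1)^2}{q_0(\xi,\eta)}\right)^{j}.
$$
The first sum shows that, with non-zero constants $C_0,C_\infty$,
\begin{align}
h&=C_0\,\xi^{w-\rho\beta}
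\Bigl(1-\frac{\rho\beta}{\rho-1}\,\xi+o(\xi)\Bigr),
&&\xi\to0,\label{zero}\\
h&=C_\infty\,\xi^{w-(\rho-1)\alpha}
\Bigl(1-\frac{(\rho-1)\alpha}{\rho}\,\xi^{-1}
+O\bigl(|\xi|^{-2}+|\xi|^{1-\rho}\bigr)\Bigr),
&&\xi\to\infty.\label{infinity}
\end{align}
In particular $h\not\equiv0$. Let $D\ge k$ be the largest index with
$B_D\ne0$.

\emph{The centre of the branch is off $\Lambda$: $q_0=1$.} Then $h$ is
a polynomial, so $w\ge\rho\beta\ge kb$. By (\ref{bound}),
$3b\le2\rho+2\le2b+2$. Thus $(a,b)=(1,2)$.

\emph{The branch is transversal to $\Lambda$: $q_0=x$.} Then
$h(\xi)=h(1/\xi)$. The exponents in (\ref{zero}) and (\ref{infinity})
give $2w=\rho\beta+(\rho-1)\alpha\ge kb$. By (\ref{bound}),
$3a\rho=3b\le4\rho-2$, so $a=1$. If $\rho>2$, the second terms give
$\rho^2\beta=(\rho-1)^2\alpha$, contrary to $\beta>\alpha\ge0$. Thus
$(a,b)=(1,2)$.

\emph{The branch is tangent to $\Lambda$ and $\rho<2$: $q_0=y$.} Then
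$h$ has poles of order $D$ at $\eta=0$ and at infinity, so
$D=-\alpha=w-(\rho-1)\alpha$. Hence $w=D(2-\rho)$. This is impossible,
since (\ref{bound}) gives $3w\le k(2-\rho)$.

\emph{The branch is tangent to $\Lambda$ and $\rho>2$: $q_0=x^2$.} Then
$h=B_D\xi^{-2D}(1-2D\xi+o(\xi))$ as $\xi\to0$, so (\ref{zero}) gives
$2D=\rho\beta-w=\rho\beta/(\rho-1)$. Hence $w=2D(\rho-2)$. This is
impossible, since (\ref{bound}) gives $3w\le2k(\rho-2)$.
\end{proof}

\subsection{Proof of Theorem \ref{conic}}
For an irreducible plane curve of degree $d\ge2$ and geometric genus
$g$, the Pl\"ucker formula \cite[Chapter 2, \S4]{GH} states that
$\sum(a+b-3)=3(d+2g-2)$, the sum being taken over all branches. By
Lemma \ref{branches}, this gives $\sum(a-1)\ge d-2$.

Suppose that $d>2$, and let $a_1,\dots,a_l$ be the values of $a$ for
the branches with $a>1$. Such a branch meets its tangent line with
multiplicity $2a_i$, and meets $\Lambda$ with multiplicity at least
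$2a_i$. By Bezout's theorem $a_i\le d/2$ and $\sum a_i\le d$. Therefore
$$
d-2\le\sum_{i=1}^l(a_i-1)\le\min\{\,l(d-2)/2,\ d-l\,\},
$$
which forces $l=2$ and $a_1=a_2=d/2$.

Each of the two tangent lines $\{L_i=0\}$ then meets $\tilde\Gamma$ in
its own branch only, so the two centres are distinct. The line
$\{L=0\}$ joining them meets each of the two branches with multiplicity
at least $d/2$, hence exactly $d/2$, and meets no other branch. So
$L_1L_2/L^2$ has no zeros or poles on the normalization of
$\tilde\Gamma$, and is constant there. Thus $\tilde\Gamma$ lies on a
conic, a contradiction. \qed

\end{document}
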